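\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[The threshold for the geodesic flow on submanifolds]{The regularity threshold for the geodesic flow \\ on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all moduli of continuity $\omega$ for which every $\CC^{1,\omega}$ submanifold of $\R^n$ has a continuous geodesic flow, and we find the optimal regularity of this flow. The condition holds for the log-Lipschitz modulus. It is strictly stronger than Osgood's condition, which we show to be the exact condition for shortest paths not to branch.
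\end{abstract}

\maketitle

\section{Introduction}

On a smooth Riemannian manifold every tangent vector determines a geodesic, and these geodesics fit together to a smooth flow. In low regularity this picture survives only in part, see e.g. \cite{HW51,Min15,ST18}. A $\CC^{1,1}$ metric has a locally Lipschitz geodesic flow, and there still is a continuous flow if the Christoffel symbols have a modulus of continuity $\omega$ that satisfies Osgood's condition
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
This is used in \cite{AKKLT04} in the context of bounded Ricci curvature, where one also finds slightly rougher metrics with branching geodesics. In this paper we determine the corresponding threshold for submanifolds of $\R^n$.

Submanifolds behave better than their induced metrics suggest. Extending work of Hartman on surfaces \cite{Ha50}, cf. also \cite{Ha83}, Lange proved that a $\CC^k$ submanifold with $k\geq 2$ has a geodesic flow of class $\CC^{k-1}$ \cite[Theorem~1.1]{La24}. He also obtained a locally Lipschitz flow on $\CC^{1,1}$ submanifolds \cite[Lemma~3.1]{La24}, outlined the case of $\CC^{k,\alpha}$ submanifolds with $k+\alpha\geq 2$, and pointed out that a $\CC^1$ submanifold need not have a continuous geodesic flow. To our knowledge the range between $\CC^1$ and $\CC^{1,1}$ has remained open. In this range the induced metric need not be Lipschitz, and there are no curvature bounds.

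By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A map is of class $\CC^{k,\omega}$ if its $k$-th derivatives locally admit a multiple of $\omega$ as a modulus of continuity. For a $\CC^1$ submanifold $M\subset\R^n$ we regard $TM$ as a subset of $\R^{2n}$ and denote the orthogonal projection onto $T_pM$ by $P_p$. We call a $\CC^1$ curve $\gamma$ in $M$ a \emph{geodesic} if it has no tangential acceleration, i.e. if
\begin{equation}\label{eq:geodesic}
\lim_{t\to s}P_{\gamma(s)}\frac{\gamma'(t)-\gamma'(s)}{t-s}=0\qquad\text{for all } s.
\end{equation}
On a $\CC^2$ submanifold this is the usual geodesic equation. Our results are governed by the function
\[
\Omega(r)=\Big(\sum_{j=1}^\infty\omega(r/j)^2\Big)^{1/2}\in[0,\infty]
\]
and by the condition
\begin{equation}\label{eq:main}
\int_0^1\frac{dr}{\Omega(r)}=\infty,
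\end{equation}
where $1/\infty=0$. If $\Omega$ is finite, we denote by $t\mapsto\Phi_t(r)$ the solution of $\rho'=\Omega(\rho)$ with $\rho(0)=r>0$. Then (\ref{eq:main}) says that $\Phi_t(r)\to0$ as $r\to 0$ for every $t\geq 0$.

\begin{thm}\label{thm:main}
Let $M$ be a $\CC^{k,\omega}$ submanifold of $\R^n$, where either $k\geq2$, or $k=1$ and $\omega$ satisfies (\ref{eq:main}). Then every $\xi\in TM$ is the initial vector of a unique maximal geodesic $\gamma_\xi$, and all constant speed locally length minimizing curves are geodesics. The geodesic flow $\phi(t,\xi)=(\gamma_\xi(t),\gamma_\xi'(t))$ has an open domain $V\subset\R\times TM$ and is continuous. Moreover:
\begin{enumerate}
\item[(i)] For $k=1$, on each compact subset of $V$ the flow $\phi$ has the modulus of continuity $\Phi_C$ for some $C>0$.
\item[(ii)] For $k\geq2$ the flow $\phi$ is of class $\CC^{k-1,\omega}$.
\end{enumerate}
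The exponential map $\exp(\xi)=\gamma_\xi(1)$ has the same regularity.
\end{thm}

The main case is $k=1$. For $\omega(r)=r\log(1/r)$ near $0$ the functions $\Omega$ and $\omega$ are comparable near $0$. Hence submanifolds with log-Lipschitz tangent spaces, such as graphs of functions with bounded Laplacian, have a locally H\"older continuous geodesic flow. Part (ii) extends Lange's theorem to arbitrary moduli.

For $k=1$ both the hypothesis and the conclusion are optimal.

\begin{thm}\label{thm:sharp}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] If (\ref{eq:main}) fails, then there is a $\CC^{1,\omega}$ surface $M\subset\R^3$, smooth outside a single point $p$, on which two geodesics leave $p$ with the same velocity and separate immediately. The geodesic flow of $M\setminus\{p\}$ has no continuous extension to a neighborhood of $\{0\}\times TM$ in $\R\times TM$.
\item[(ii)] If (\ref{eq:main}) holds, then there are a $\CC^{1,\omega}$ surface $M\subset\R^3$, a constant $c>0$ and unit vectors $\xi_j\to\xi$ in $TM$, $\xi_j\neq\xi$, such that
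\[
|\gamma_{\xi_j}(t)-\gamma_\xi(t)|\geq\Phi_{ct}(|\xi_j-\xi|)\qquad\text{for } 1/c\leq t\leq j .
\]
\end{enumerate}
\end{thm}

One might have expected (\ref{eq:osgood}) in place of (\ref{eq:main}). The two conditions are equivalent if $\omega(r)=O(r^\alpha)$ for some $\alpha>1/2$, but not for $\alpha=1/2$, see Lemma~\ref{lem:osgood}. Osgood's condition is instead the exact threshold for a property of shortest paths. We say that shortest paths \emph{branch} if two of them, parametrized by arclength on the same interval, agree on a nondegenerate subinterval but not everywhere.

\begin{thm}\label{thm:shortest}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] If (\ref{eq:osgood}) holds, then shortest paths do not branch on any $\CC^{1,\omega}$ submanifold of $\R^n$. Otherwise they branch on some $\CC^{1,\omega}$ surface in $\R^3$.
\item[(ii)] Unless $\omega(r)=O(r)$, some $\CC^{1,\omega}$ surface in $\R^3$ has a unit tangent vector that is not the initial velocity of any shortest path.
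\end{enumerate}
\end{thm}

By (ii), below $\CC^{1,1}$ the flow cannot be defined in terms of locally length minimizing curves as in \cite{La24}. It is nevertheless intrinsic, since geodesics are precisely the locally stationary curves of the energy in a metric sense, see Lemma~\ref{lem:stationary}. Products with Euclidean spaces turn our surfaces into examples of every dimension $m$ with $2\leq m<n$.

The proof of Theorem~\ref{thm:main} starts from the observation of \cite{La24} that, by Gau\ss' equation, curvature is quadratic in the derivative of $P$. As this derivative no longer exists, we use a finite difference version of Jacobi's equation. To pass from (\ref{eq:geodesic}) to finite differences we use Young's point removal argument \cite{Yo36}, and this is where $\Omega$ comes from. The role of the exponent $1/2$ is familiar from the study of parallel translation on $\CC^{1,\alpha}$ submanifolds, which goes back to Borisov \cite{Bo58}, see De~Lellis--Inauen \cite{DI20}. Lytchak showed that shortest paths on such submanifolds are of class $\CC^{1,\alpha}$ \cite[Theorem~1.2]{Ly05}.

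For Theorem~\ref{thm:sharp} we show that corrugations on many scales inside a disc of radius $r$ can deflect a geodesic by an angle of order $\Omega(r)^2$, which may be much larger than $\omega(r)^2$. Shortest paths cannot be separated in this way, because up to a bi-Lipschitz error of order $\omega(r)^2$ the submanifold is smooth at scale $r$. This is a relative of the quadratic mollification estimate in \cite{CDS12}, and it leads to Theorem~\ref{thm:shortest}.

\section{Preliminaries and the geodesic equation}\label{sec:prelim}

In this section we collect properties of $\Omega$, prove the existence of geodesics and characterize them variationally. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Moduli of continuity}\label{sub:moduli}
By concavity $\omega(r)/r$ is nonincreasing. Comparing the series for $\Omega(r)^2$ with $\int_1^\infty\omega(r/x)^2dx$ therefore gives
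\begin{equation}\label{eq:Omega}
r\int_0^r\frac{\omega(s)^2}{s^2}\,ds\leq\Omega(r)^2\leq2r\int_0^r\frac{\omega(s)^2}{s^2}\,ds .
\end{equation}
So $\Omega$ is either finite everywhere or infinite on $(0,\infty)$. Suppose that it is finite. Then $\Omega$ is nondecreasing, $\Omega(r)/r$ is nonincreasing, and
\begin{equation}\label{eq:Omega_prop}
\omega\leq\Omega,\qquad\Omega(4r)\geq2\Omega(r),\qquad\Omega(r)^2=o(r)\ \text{ as } r\to0 .
\end{equation}
For the second property group the terms of $\Omega(2r)^2$ in pairs to get $\Omega(2r)^2\geq2\Omega(r)^2$. Since $\Omega$ is locally Lipschitz on $(0,\infty)$ and grows at most linearly, $\Phi_t$ is defined for all $t\geq0$. We have $\Phi_s\circ\Phi_t=\Phi_{s+t}$ and $t\,\Omega(r)\leq\Phi_t(r)$, and $r\leq C\Omega(r)$ on bounded intervals. Hence, on a bounded interval, any function built from $r$, $\Omega$ and the $\Phi_t$ by sums, multiples and compositions is bounded by some $\Phi_C$. Replacing $\omega$ by $A\omega$ replaces $\Omega$ by $A\Omega$ and $\Phi_t$ by $\Phi_{At}$, so we may do this freely.

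\begin{lem}\label{lem:osgood}
Condition (\ref{eq:main}) implies (\ref{eq:osgood}). The converse holds if $\omega(r)=O(r^\alpha)$ as $r\to0$ for some $\alpha>1/2$, and it fails for some modulus with $\omega(r)=O(\sqrt r)$.
\end{lem}

\begin{proof}
The first claim follows from $\omega\leq\Omega$. For the second choose an integer $N\geq1/(2\alpha-1)$ and split the integral in (\ref{eq:Omega}) at $r^N$. For $r\leq 1$ we get $\Omega(r)^2\leq Cr^2+2r^2(\omega(r^N)/r^N)^2$, so that $\Omega(r)\leq Cr^{1-N}\omega(r^N)$. Now substitute $s=r^N$.

For the last claim let $s_1=1/4$, $s_{j+1}=e^{-1/s_j}\leq s_j/4$ and
\[
\omega(r)=\sum_j\min\{\sqrt{s_j},\,r/\sqrt{s_j}\}\leq4\sqrt r .
\]
Since $\omega(s_j)^2\geq s_j$, the function $\Omega$ is infinite by (\ref{eq:Omega_prop}). On the other hand, $\omega(r)\leq4r/\sqrt{s_j}$ for $r\geq\sqrt{s_{j+1}}$. Thus $\int_0^1dr/\omega\geq1/(8\sqrt{s_j})$ for all $j$.
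\end{proof}

\subsection{Graphs}\label{sub:graphs}
We call a subset of $M$ \emph{$\omega$-regular} if $\|P_p-P_q\|\leq\omega(|p-q|)$ for any two of its points. Every compact subset of a $\CC^{1,\omega}$ submanifold is $A\omega$-regular for some $A$. By an \emph{$\omega$-graph} we mean the graph of a $\CC^1$ map $h:\R^m\to\R^{n-m}$ such that $Dh$ is bounded and $\|Dh(x)-Dh(y)\|\leq\omega(|x-y|)$. Using a cutoff function, we see that up to an isometry of $\R^n$ a $\CC^{1,\omega}$ submanifold agrees near each point with an $A\omega$-graph for some $A$.

The orthogonal projections onto the graphs of two linear maps $L_1,L_2$ differ by at most $\|L_1-L_2\|$. Hence an $\omega$-graph $M$ is $\omega$-regular. By Taylor's formula it also satisfies
\begin{equation}\label{eq:taylor}
|P_p^\perp(q-p)|\leq|q-p|\,\omega(|q-p|)\qquad\text{for } p,q\in M,
\end{equation}
where $P^\perp=\mathrm{id}-P$. Let $h_\rho$ be the convolution of $h$ with a standard even mollifier supported in the ball of radius $\rho$. Its graph $M_\rho$ is a smooth $\omega$-graph, and
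\begin{equation}\label{eq:mollify}
|h_\rho-h|\leq\rho\,\omega(\rho),\qquad\|Dh_\rho-Dh\|\leq\omega(\rho),\qquad\|D^2h_\rho\|\leq C\omega(\rho)/\rho .
\end{equation}

\subsection{An integrated geodesic equation}\label{sub:integrated}
For the rest of Section~\ref{sec:prelim} we assume that $\Omega$ is finite. Let $\gamma$ be a $1$-Lipschitz curve in an $\omega$-regular set, and let $v_t\in T_{\gamma(t)}M$ be vectors with $|v_t|\leq1$. We write $P_t=P_{\gamma(t)}$ and decompose
\begin{equation}\label{eq:decomposition}
v_t-v_s=R_{st}+N_{st},\qquad R_{st}=P_s(v_t-v_s),\qquad N_{st}=P_s^\perp v_t=(P_t-P_s)v_t .
\end{equation}
Note that $|N_{st}|\leq\omega(|t-s|)$.

\begin{lem}\label{lem:young}
For every partition $s=t_0<\dots<t_N=t$ we have
\[
|R_{st}|\leq\sum_{i=0}^{N-1}|R_{t_it_{i+1}}|+\Omega(t-s)^2 .
\]
\end{lem}

\begin{proof}
For $a<b<d$ we have $R_{ad}=R_{ab}+P_aR_{bd}+(P_a-P_b)N_{bd}$. By concavity the last term has norm at most $\omega(b-a)\omega(d-b)\leq\omega((d-a)/2)^2$. A partition with $j\geq1$ interior points has an interior point $t_i$ with $t_{i+1}-t_{i-1}\leq2(t-s)/j$. Removing it increases the sum by at most $\omega((t-s)/j)^2$. We repeat this until no interior point is left.
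\end{proof}

\begin{lem}\label{lem:integrated}
Let $\gamma$ be a $\CC^1$ curve of speed at most $1$ in an $\omega$-regular set, and let $v_t=\gamma'(t)$. Then $\gamma$ is a geodesic if and only if
\begin{equation}\label{eq:integrated}
|R_{st}|\leq\Omega(|t-s|)^2\qquad\text{for all } s,t.
\end{equation}
In this case $\gamma$ has constant speed and $|v_t-v_s|\leq2\Omega(|t-s|)$. Moreover, every tangent vector of an $\omega$-graph is the initial vector of a geodesic defined on $\R$.
\end{lem}

\begin{proof}
By (\ref{eq:Omega_prop}) the estimate (\ref{eq:integrated}) implies (\ref{eq:geodesic}). Conversely, let $\gamma$ be a geodesic and let $\eps>0$. By time reversal it suffices to consider $s<t$. Let $F(\tau)$ be the infimum of $\sum|R_{t_it_{i+1}}|$ over all partitions of $[s,\tau]$, with $F(s)=0$. Then $F(\tau')\leq F(\tau)+|R_{\tau\tau'}|$ for $\tau<\tau'$. The set of $\tau\in[s,t]$ with $F(\tau)\leq\eps(\tau-s)$ contains its supremum because $v$ is continuous, and this supremum is $t$ by (\ref{eq:geodesic}). So $F(t)=0$, and Lemma~\ref{lem:young} gives (\ref{eq:integrated}).

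With $\Omega=\Omega(|t-s|)$ it follows that $|v_t-v_s|\leq\min\{2,\Omega^2+\Omega\}\leq2\Omega$. Hence $|v_t|^2-|v_s|^2=2\langle v_s,R_{st}\rangle+|v_t-v_s|^2=o(|t-s|)$, and the speed is constant.

Finally, approximate a unit tangent vector of an $\omega$-graph $M$ by unit tangent vectors of the complete smooth manifolds $M_\rho$. The corresponding geodesics satisfy the above estimates. By the Arzel\`a--Ascoli theorem they subconverge locally in $\CC^1$ to a curve in $M$, which satisfies (\ref{eq:integrated}) by (\ref{eq:mollify}). Other speeds are obtained by linear reparametrization.
\end{proof}

\subsection{Stationary curves}
Let $E(\zeta)=\frac12\int|\zeta'|^2$ be the energy. We call an $H^1$ curve $\gamma:[0,T]\to M$ \emph{stationary} if
\[
E(\zeta)\geq E(\gamma)-o(\|\zeta-\gamma\|_\infty)
\]
among all $H^1$ curves $\zeta:[0,T]\to M$ with the same endpoints. This notion only depends on the length metric of $M$, which is locally comparable to the Euclidean distance. Constant speed shortest paths minimize the energy and are thus stationary.

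\begin{lem}\label{lem:stationary}
If $\Omega$ is finite, then a curve in a $\CC^{1,\omega}$ submanifold is a geodesic if and only if it is locally stationary.
\end{lem}

\begin{proof}
We can assume that $M$ is an $\omega$-graph. Let $\gamma:[0,T]\to M$ be a geodesic of speed at most $1$, and let $\zeta=\gamma+u$ be a competitor with $0<\|u\|_\infty\leq T$. Choose $\rho=T/N$, $N\in\mathbb N$, with $\|u\|_\infty\leq\rho\leq2\|u\|_\infty$, and set $t_i=i\rho$. On $[t_i,t_{i+1}]$ we have $\langle v_t-v_{t_i},u'\rangle+\frac12|u'|^2\geq-2\Omega(\rho)^2$. Integration and summation by parts give
\[
E(\zeta)-E(\gamma)\geq\sum_{i=1}^{N-1}\langle v_{t_{i-1}}-v_{t_i},u(t_i)\rangle-2T\Omega(\rho)^2 .
\]
By (\ref{eq:taylor}), (\ref{eq:decomposition}) and (\ref{eq:integrated}) each summand has absolute value at most $\rho\,\Omega(\rho)^2+\rho\,\omega(\rho)^2$. So $E(\zeta)\geq E(\gamma)-4T\Omega(\rho)^2$, and $\gamma$ is stationary by (\ref{eq:Omega_prop}).

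Conversely, let $\gamma=(x,h(x))$ be stationary. For a curve $y$ in $\R^m$ with the same endpoints as $x$ let $E_\rho(y)$ be the energy of $(y,h_\rho(y))$, where $h_0=h$. Then $E_\rho/E_0\to1$ uniformly as $\rho\to0$. Given $\eps\in(0,1)$, choose $\delta\in(0,\eps)$ such that $E_0(y)\geq E_0(x)-\eps\|y-x\|_\infty$ whenever $\|y-x\|_\infty\leq\delta$. By the direct method $E_\rho(y)+2\eps\|y-x\|_\infty$ has a minimizer $y_\rho$ among these curves. Comparing it with $x$ we find
\[
E_0(x)+\eps\|y_\rho-x\|_\infty\leq E_0(y_\rho)+2\eps\|y_\rho-x\|_\infty\leq E_0(x)+o(1)\qquad\text{as }\rho\to0 .
\]
We can thus fix $\rho<\eps$ with $\|y_\rho-x\|_\infty<\delta$. Let $\zeta_\eps$ be the corresponding curve in the smooth manifold $M_\rho$. Write $\zeta_\eps'=\sum a_ie_i$ in a parallel orthonormal frame along $\zeta_\eps$. Minimality and the first variation formula for the field $\sum\psi_ie_i$ give $|\int\langle a,\psi'\rangle|\leq2\eps\|\psi\|_\infty$ for all test functions $\psi$. Hence $a$ has a representative of total variation at most $2\eps$. Since the energies are bounded, so are the speeds, independently of $\eps$. After slowing down all curves by a common factor we can assume that $|a|\leq1$.

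The $e_i$ are now Lipschitz with derivatives normal to $M_\rho$. So the field $v=\sum a_ie_i$ satisfies $|R_{st}|\leq|a(t)-a(s)|+C_\rho|t-s|^2$. Lemma~\ref{lem:young}, applied with arbitrarily fine partitions and in both time directions, improves this to
\[
|R_{st}|\leq2\eps+\Omega(|t-s|)^2 .
\]
By (\ref{eq:decomposition}) the velocities $\zeta_\eps'$ are therefore equicontinuous up to the error $2\eps$. As in the Arzel\`a--Ascoli theorem they subconverge uniformly to a continuous function as $\eps\to0$. Since $\zeta_\eps\to\gamma$, the curve $\gamma$ is of class $\CC^1$ and satisfies (\ref{eq:integrated}).
\end{proof}

\section{Regularity of the flow}

\subsection{The case $k=1$}
The following estimate takes the place of Jacobi's equation.

\begin{lem}\label{lem:separation}
Let $\Omega$ be finite, let $\gamma,\tilde\gamma:[0,T]\to M$ be geodesics of speed at most $1$ in an $\omega$-regular set, and let $u=\gamma-\tilde\gamma$. If $|u(0)|\leq r$ and $|u'(0)|\leq\Omega(r)$ for some $r>0$, then
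\[
|u(t)|\leq3\,\Phi_{60t}(r),\qquad|u'(t)|\leq160\,\Omega(\Phi_{60t}(r))\qquad\text{for all } t\in[0,T].
\]
\end{lem}

\begin{proof}
We use the notation of Section~\ref{sub:integrated}, with tildes for $\tilde\gamma$, and set $w(t)=P_tu'(t)$. Then
\begin{align}
u'(t)&=w(t)+(P_t-\tilde P_t)\tilde v_t,\label{eq:jacobi1}\\
w(t)-w(s)&=(P_t-P_s)u'(t)+R_{st}-P_s\tilde R_{st}-(P_s-\tilde P_s)\tilde N_{st}.\label{eq:jacobi2}
\end{align}
Call a time $t$ \emph{$\rho$-close} if $|u(t)|\leq\rho$ and $|w(t)|\leq\Omega(\rho)$. At such a time $|u'(t)|\leq2\Omega(\rho)$ by (\ref{eq:jacobi1}). If $s$ and $t$ are $\rho$-close and $|t-s|\leq\rho$, then $|w(t)-w(s)|\leq5\Omega(\rho)^2$ by (\ref{eq:jacobi2}) and (\ref{eq:integrated}).

Suppose that $\Omega(\rho)\leq1/20$ and that $t_0$ is $\rho/4$-close. We claim that all times $t\leq T$ with $0\leq t-t_0\leq\rho/(20\Omega(\rho))$ are $\rho$-close. Indeed, if all times in $[t_0,t]$ are $\rho$-close, then $|u(t)|\leq\rho/4+\rho/10<\rho$. Moreover, $[t_0,t]$ can be divided into fewer than $1+1/(20\Omega(\rho))$ intervals of length at most $\rho$. Using (\ref{eq:Omega_prop}) we get
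\[
|w(t)|<\tfrac12\Omega(\rho)+5\Omega(\rho)^2+\tfrac14\Omega(\rho)\leq\Omega(\rho).
\]
Both inequalities are strict, so the claim follows by continuity.

Now fix $t\in(0,T]$ and set $\rho=\Phi_{60t}(r)$. If $\Omega(4\rho)>1/20$, then $|u'(t)|\leq2\leq160\,\Omega(\rho)$. Otherwise let $\rho_j=4^jr$ and choose $J$ with $\rho\leq\rho_J<4\rho$. The time $0$ is $\rho_0$-close, and
\[
\sum_{j=1}^J\frac{\rho_j}{20\,\Omega(\rho_j)}\geq\sum_{j=1}^J\frac{\rho_{j-1}}{20\,\Omega(\rho_{j-1})}\geq\frac1{60}\int_r^{\rho_J}\frac{ds}{\Omega(s)}\geq t .
\]
Applying the claim $J$ times we see that $t$ is $\rho_J$-close, so $|u'(t)|\leq8\,\Omega(\rho)$. This proves the second estimate. The first one follows by integration.
\end{proof}

We now prove Theorem~\ref{thm:main} for $k=1$. Geodesics exist locally by Lemma~\ref{lem:integrated}, and they include the constant speed locally length minimizing curves by Lemma~\ref{lem:stationary}. They are determined by their initial vectors, as we can let $r\to0$ in Lemma~\ref{lem:separation} by (\ref{eq:main}). So maximal geodesics exist uniquely, and $\phi(s+t,\xi)=\phi(s,\phi(t,\xi))$ whenever the right hand side is defined. A geodesic on a bounded interval $[0,b)$ that stays in a compact set extends to $b$ by Lemma~\ref{lem:integrated}, and then beyond $b$.

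Let $(t_0,\xi)\in V$. Choose a compact interval $I$ in the domain of $\gamma_\xi$ with $0$ and $t_0$ in its interior, and a compact neighborhood $K\subset M$ of $\gamma_\xi(I)$. After rescaling $\omega$ and time, $K$ is $\omega$-regular and $\gamma_\xi$ has speed less than $1$. By Lemma~\ref{lem:separation} and (\ref{eq:main}) geodesics with initial vectors near $\xi$ cannot leave $K$ during $I$. They are therefore defined on $I$, and $V$ is open. To two such initial vectors at distance $d$ we apply Lemma~\ref{lem:separation} with $r=Cd$. For the dependence on time we use $|v_t-v_s|\leq2\Omega(|t-s|)$. By Section~\ref{sub:moduli} these bounds combine to a modulus of continuity $\Phi_C$ for $\phi$ near $(t_0,\xi)$. A covering argument gives (i).

\begin{rem}
On an $\omega$-graph with (\ref{eq:main}), uniqueness and the compactness argument in Lemma~\ref{lem:integrated} show that the flows of the $M_\rho$ converge locally uniformly to $\phi$ in graph coordinates. The metrics converge uniformly as well. Hence $\phi$ preserves the Liouville measure $\det g\,dx\,d\dot x$.
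\end{rem}

\subsection{The case $k\geq2$}
Now $M$ is of class $\CC^{1,1}$, so by the previous case $\phi$ exists and is locally Lipschitz. Only (ii) remains to be shown. The class $\CC^{k-1,\omega}$ is closed under composition. By the flow property we can thus assume that $M$ is a graph over a ball $U\subset \R^m$. We extend $P$ to a $\CC^{k-1,\omega}$ map on $U\times\R^{n-m}$ that does not depend on the second factor. By (\ref{eq:decomposition}) the geodesic equation reads $v'=DP(\gamma)[v]\,v$.

For two geodesics we have $P_t-\tilde P_t=B[u]$ with $B=\int_0^1DP(\tilde\gamma+\tau u)\,d\tau$. Since $P_tv'=\tilde P_t\tilde v'=0$, the functions $u$ and $w$ from the proof of Lemma~\ref{lem:separation} solve the linear system
\[
u'=w+B[u]\tilde v,\qquad w'=DP(\gamma)[v]\big(w+B[u]\tilde v\big)-B[u]\,DP(\tilde\gamma)[\tilde v]\,\tilde v .
\]
Its coefficients are $\CC^{k-2,\omega}$ functions of $\phi(t,\xi)=(\gamma,v)$ and $\phi(t,\tilde\xi)=(\tilde\gamma,\tilde v)$. The same is true for the linear map $L_t:(u,w)\mapsto(u,w+B[u]\tilde v)$ and for its inverse. If $X_t$ denotes the fundamental matrix of the system, then
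\[
\phi(t,\xi)-\phi(t,\tilde\xi)=Q(t,\xi,\tilde\xi)(\xi-\tilde\xi),\qquad Q=L_tX_tL_0^{-1}.
\]
As $Q$ is continuous, $\phi$ is differentiable in $\xi$ with derivative $Q(t,\xi,\xi)$.

Suppose that $0\leq j\leq k-2$ and that the locally Lipschitz map $\phi$ is of class $\CC^{j,\omega}$, which holds for $j=0$. Then $\partial_t\phi$, $L_t^{\pm1}$ and the coefficients of the system are $\CC^{j,\omega}$ functions of time and the initial vectors. So is $X_t$, by Gr\"onwall's lemma applied to the system and to its derivatives with respect to the parameters. Hence $\phi$ is of class $\CC^{j+1,\omega}$. Induction completes the proof of Theorem~\ref{thm:main}.

\section{Optimality}

In this section we prove Theorem~\ref{thm:sharp}. All constants depend only on $\omega$. We call a function \emph{controlled} if it has the modulus of continuity $C\omega$ on its whole domain. Let $\sigma=\Omega$ if $\Omega$ is finite, and let $\sigma(r)=r^{2/3}$ otherwise. In both cases $\sigma\leq\Omega$, $\sigma$ is nondecreasing, $\sigma(r)/r$ is nonincreasing, and $\sigma(r)^2=o(r)$. Moreover, $\int_0^1dr/\sigma$ diverges if and only if (\ref{eq:main}) holds.

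\subsection{Deflecting a geodesic}

\begin{lem}\label{lem:deflect}
There is $r_0\in(0,1)$ such that for $0<r\leq r_0$ and $0\leq\beta\leq\sigma(r)^2/12$ there are smooth functions $h:\R^2\to\R$ and $Y:\R\to\R$ with the following properties. The function $h$ is supported in $[-2r,2r]^2$ and has controlled gradient. We have $Y(x)=\beta|x|$ for $|x|\geq r$. With $z(x)=h(x,Y(x))$, the curve $\Gamma(x)=(x,Y(x),z(x))$ is a reparametrized geodesic of the graph of $h$, and $|Y'|+|z'|\leq C\sqrt\beta$.
\end{lem}

\begin{proof}
We take $r_0$ so small that $\sigma(r)^2\leq r$ for $r\leq r_0$.

\emph{Step 1: Choice of scales.} This is a variant of the standard discretization of a modulus, cf. \cite{Os77}. Let $s_i=2^{-i}r$ and $f_i=\omega(s_i)^2/s_i$ for $i\geq0$. Since $\Omega(r)^2\leq r\sum_if_i$, there is $N$ with $r\sum_{i\leq N}f_i\geq\sigma(r)^2/2$. Let $J$ be the set of $i\leq N$ such that $f_l\leq2^{|i-l|/2}f_i$ for all $l\leq N$. Given $l\leq N$, an index $i\leq N$ that maximizes $2^{-|i-l|/2}f_i$ lies in $J$ by the triangle inequality, and it satisfies $f_l\leq2^{-|i-l|/2}f_i$. As $\sum_{l\in\mathbb Z}2^{-|l|/2}<6$, we obtain
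\[
r\sum_{i\in J}f_i\geq\sigma(r)^2/12\geq\beta .
\]
From now on all indices lie in $J$. For $i<l$ the definition of $J$ gives
\begin{equation}\label{eq:lacunary}
2^{-3(l-i)/4}\leq\omega(s_l)/\omega(s_i)\leq2^{-(l-i)/4}.
\end{equation}
So $\omega(s_i)$ decreases geometrically and $\omega(s_i)/s_i$ increases geometrically. Summing separately over $s_i\leq t$ and $s_i>t$ we get
\begin{equation}\label{eq:controlled}
\sum_i\omega(s_i)\min\{1,t/s_i\}\leq C\omega(t)\qquad\text{for all } t>0.
\end{equation}

\emph{Step 2: The curve.} Fix a smooth even function $\psi$ that vanishes near $0$ and satisfies $\psi(x+\frac12)=1-\psi(x)$. It is $1$-periodic and $\kappa=\int_0^1\psi'^2\geq1$. Since $\psi'$ only has odd Fourier modes, the functions $\psi'(x/s_i)$ are orthogonal on $[-r,r]$. Choose $\theta\in[0,1]$ such that the numbers $a_i=\theta\omega(s_i)$ satisfy $\kappa r\sum a_i^2/s_i=\beta$. Then $(\sum a_i)^2\leq2\beta$ by the Cauchy--Schwarz inequality. Let $b_i(x)=a_i\psi(x/s_i)$ on $[-r,r]$ and $b_i=0$ elsewhere, and set
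\[
z_i=-s_ib_i,\qquad b=\sum b_i,\qquad z=\sum z_i .
\]
These functions are smooth and even. By (\ref{eq:controlled}) both $b$ and $z'$ are controlled, and they are bounded by $C\sqrt\beta$. Orthogonality gives $\int bz''=-\int b'z'=2\beta$. Hence there is an even function $Y$ with
\[
Y''=bz'',\qquad Y(x)=\beta|x|\ \text{ for } |x|\geq r .
\]
To estimate $Y'$ let $S=\sum_{i<l}b_iz_l'$. Then $|S|\leq C\beta$, and $S$ is controlled by (\ref{eq:controlled}). Moreover, by (\ref{eq:lacunary}),
\[
|(Y'-S)'|=\Big|\sum_{l\leq i}b_iz_l''-\sum_{i<l}b_i'z_l'\Big|\leq C\sum_{i\leq l}\frac{a_ia_l}{s_i}\leq C\sum_i\frac{a_i^2}{s_i}\leq C\frac\beta r\leq C,
\]
and the left hand side vanishes outside $[-r,r]$. So $Y'$ is controlled and $|Y'|\leq C\beta$. After decreasing $r_0$ we have $|b|,|z'|,|Y'|\leq1/2$, and then $|Y|\leq r$ on $[-2r,2r]$.

\emph{Step 3: The surface.} The function
\[
q=\frac{Y'z'-b(1+z'^2)}{1+Y'^2-bY'z'}
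\]
is smooth, controlled and supported in $[-r,r]$. It solves $(b+q)|\Gamma'|^2=(bY'+z')(Y'+qz')$. Since $\Gamma''=z''\,(0,b,1)$, this implies that the component of $\Gamma''$ orthogonal to $\Gamma'$ is also orthogonal to $(0,1,q)$. Hence $\Gamma$ is a reparametrized geodesic on the graph of any smooth function $h$ with
\begin{equation}\label{eq:jet}
h(x,Y(x))=z(x),\qquad\partial_yh(x,Y(x))=q(x).
\end{equation}
We find $h$ by the usual extension formula of Whitney type. Let $\varphi$ be a smooth function with support in $[-1,1]$ and integral $1$, and let $G(x,y)=z(x)+y\int q(x+y\tau)\varphi(\tau)\,d\tau$. Integration by parts gives
\[
\partial_xG=z'(x)-\int q(x+y\tau)\varphi'(\tau)\,d\tau,\qquad\partial_yG=-\int q(x+y\tau)\,\tau\varphi'(\tau)\,d\tau .
\]
So $\nabla G$ is controlled. On the strip $|y|\leq r$ we have $|\nabla G|\leq C\omega(r)$ and $|G|\leq Cr\omega(r)$, and $G$ vanishes there for $|x|\geq2r$. Let $\chi$ be a cutoff function with support in $[-1,1]$ that equals $1$ near $0$. Since $\omega(r)\min\{1,t/r\}\leq\omega(t)$, the gradient of $H(x,y)=\chi(y/r)G(x,y)$ is controlled, too. Now $h(x,y)=H(x,y-Y(x))$ satisfies (\ref{eq:jet}), has the required support, and has controlled gradient because $Y'$ is bounded and controlled.
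\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $\eps\in(0,1/2)$ be small. Starting from $(x_0,y_0)=(0,r_0)$ we define points $p_i=(x_i,y_i)$ and angles $\vartheta_i\in(0,\pi/6)$ by
\[
\sin\vartheta_i=\eps\sigma(y_i),\qquad p_{i+1}=p_i-y_i(\cos\vartheta_i,\sin\vartheta_i).
\]
Then $y_i/2\leq y_{i+1}<y_i$ and $y_i\to0$. From $y_i-y_{i+1}=\eps y_i\sigma(y_i)$ we get
\begin{equation}\label{eq:length}
\eps y_i\leq\int_{y_{i+1}}^{y_i}\frac{dr}{\sigma(r)}\leq2\eps y_i .
\end{equation}
At $p_i$, $i\geq1$, the polygon through these points turns by the angle
\[
0\leq\vartheta_{i-1}-\vartheta_i\leq2\eps\sigma(y_{i-1})\Big(1-\frac{y_i}{y_{i-1}}\Big)=2\eps^2\sigma(y_{i-1})^2\leq C\eps^2\sigma(y_i/12)^2 .
\]
We fix $\eps$ so small that Lemma~\ref{lem:deflect} applies for all $i\geq1$ with $r=y_i/12$ and $\beta=\tan((\vartheta_{i-1}-\vartheta_i)/2)$. A rigid motion of the plane takes the corner $y=\beta|x|$ to the corner of the polygon at $p_i$. We obtain functions $h_i$ supported in the open discs $D_i$ of radius $y_i/4$ around $p_i$. Since $x_i-x_{i+1}>y_i/2$, these discs are disjoint and each of them meets only the two adjacent edges. They do not meet the $x$-axis.

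Any two points lie in the supports of at most two of the $h_i$, and $h_i\to0$ in $\CC^1$. So $h=\sum h_i$ is a $\CC^1$ function with controlled gradient. Its graph $M$ contains the $x$-axis, which is a geodesic. It also contains a smooth unit speed geodesic $\gamma$ that follows the polygon outside the discs, in the direction of increasing $x$. The part of $\gamma$ over $Z_i=D_i\cup[p_{i+1},p_i]$ has length at most $Cy_i$, its $y$-coordinate is at least $y_i/2$, and it satisfies $|\gamma'-e_1|\leq C\sigma(y_i)$.

(i) If (\ref{eq:main}) fails, then $\sum y_i<\infty$ by (\ref{eq:length}). The discs thus converge to a point $p$ on the $x$-axis, $M$ is smooth outside $p$, and we can parametrize $\gamma$ such that $\gamma(0)=p$. If $\gamma(t)$ lies over $Z_i$, then $t\geq c\sum_{l>i}y_l\geq c\,y_i/\sigma(y_i)$ by (\ref{eq:length}). Therefore
\[
|\gamma'(t)-e_1|/t\leq C\sigma(y_i)^2/y_i\to0\qquad\text{as } t\to0 .
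\]
So $\gamma$ is a geodesic up to $t=0$ with $\gamma'(0)=e_1$, and it differs from the geodesic $t\mapsto p+te_1$ for all $t>0$. A continuous extension of the flow of $M\setminus\{p\}$ would have to move $(p,e_1)$ along both curves, as one sees by starting on them at time $s>0$ and letting $s\to0$. This is impossible.

(ii) If (\ref{eq:main}) holds, then $\sigma=\Omega$ and $x_i\to-\infty$. Choose $1\leq m_1<n_1<m_2<n_2<\dots$ with $x_{m_j}-x_{n_j}\geq j+1$ and $y_{m_{j+1}}\leq y_{n_j}/2$. We only keep the groups of functions $h_i$ with $m_j\leq i<n_j$. We translate the $j$-th group horizontally, together with its piece of the polygon, so that $p_{n_j}$ lies on the $y$-axis. Different groups lie in disjoint horizontal strips. As before, the graph of the sum of all groups is a $\CC^{1,\omega}$ surface that contains the $x$-axis.

Let $\xi=(0,e_1)$, and let $\xi_j$ be the unit vector at $p_{n_j}$ that points towards $p_{n_j-1}$. Then $|\xi_j-\xi|\leq C\Omega(y_{n_j})\leq\Phi_C(y_{n_j})$. For $0\leq t\leq j$ the point $\gamma_{\xi_j}(t)$ lies over some $Z_i$ with $m_j\leq i<n_j$. Its distance $d$ from $\gamma_\xi(t)$ is thus at least $y_i/2$, and $t\leq C\sum_{l=i}^{n_j-1}y_l$. By (\ref{eq:length}) and $\int_{y_i/2}^{y_i}dr/\Omega\leq C$ we conclude that
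\[
\int_{|\xi_j-\xi|}^{d}\frac{dr}{\Omega(r)}\geq\int_{y_{n_j}}^{y_i}\frac{dr}{\Omega(r)}-C\geq\frac tC-C .
\]
For small $c$ and $t\geq1/c$ the right hand side is at least $ct$. This completes the proof of Theorem~\ref{thm:sharp}.

\section{Shortest paths}

In this section we prove Theorem~\ref{thm:shortest}. Here $\Omega$ may be infinite, so we work with competitors instead of the geodesic equation.

\subsection{Non-branching}
Let $M$ be an $\omega$-graph.

\begin{lem}\label{lem:retraction}
For all sufficiently small $\rho$ there is a $\CC^1$ retraction $\pi$ of the open $4\rho\,\omega(\rho)$-neighborhood $U$ of $M$ onto $M$ with $\|D\pi\|\leq1+C\omega(\rho)^2$.
\end{lem}

\begin{proof}
We abbreviate $\omega=\omega(\rho)$. By (\ref{eq:mollify}) we have $\mathrm{dist}(q-p,T_pM_\rho)\leq|q-p|^2/(2R)$ for all $p,q\in M_\rho$, where $R=c\rho/\omega$. By Federer's criterion \cite[Theorem~4.18]{Fe59} this implies that all points at distance less than $R$ from $M_\rho$ have a unique nearest point on $M_\rho$. The points of $U$ have distance at most $5\rho\omega\leq C\omega^2R$ from $M_\rho$. For small $\rho$ the nearest point projection $\Pi:U\to M_\rho$ is therefore smooth. Its differential at $a$ is the orthogonal projection onto $T_{\Pi(a)}M_\rho$ followed by $(\mathrm{id}-A)^{-1}$, where $A$ is the shape operator of the normal vector $a-\Pi(a)$. Since $\|A\|\leq C\omega^2$, we get $\|D\Pi\|\leq1+C\omega^2$.

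For $p\in M$ we have $|p-\Pi(p)|\leq\rho$, so the projections onto $T_pM$ and $T_{\Pi(p)}M_\rho$ differ by at most $2\omega$. By Pythagoras' theorem $|D\Pi(e)|\geq(1-C\omega^2)|e|$ for $e\in T_pM$. Thus $\Pi|_M$ is a proper local diffeomorphism, and hence a diffeomorphism onto the simply connected manifold $M_\rho$. We set $\pi=(\Pi|_M)^{-1}\circ\Pi$.
\end{proof}

\begin{lem}\label{lem:affine}
Let $\gamma,\tilde\gamma:I\to M$ be unit speed shortest paths on a compact interval. Suppose that $u=\gamma-\tilde\gamma$ satisfies $|u|\leq\rho$ for some sufficiently small $\rho$. Let $\ell$ be the affine function that agrees with $u$ at the endpoints of $I$. Then $|u-\ell|\leq C_0|I|\,\omega(\rho)$, where $C_0$ only depends on $M$.
\end{lem}

\begin{proof}
Again let $\omega=\omega(\rho)$, and let $f=u-\ell$, so that $|f|\leq2\rho$. Let $Q(t)$ be the orthogonal projection onto the tangent space of $M_\rho$ at the point with the same $\R^m$-coordinate as $\gamma(t)$. By (\ref{eq:mollify}) we have $\|Q'\|\leq C\omega/\rho$ and $|Q^\perp u'|\leq3\omega$ almost everywhere. The field $\eta=Qf/2$ vanishes at the endpoints and satisfies $|\eta|\leq\rho$. By Taylor's formula the curves $\gamma-\eta$ and $\tilde\gamma+\eta$ have distance at most $3\rho\omega$ from $M$. Their images under $\pi$ compete with $\gamma$ and $\tilde\gamma$. Hence $E(\gamma-\eta)+E(\tilde\gamma+\eta)\geq(1-C\omega^2)|I|$, which means that
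\[
\int_I\langle u',\eta'\rangle-\int_I|\eta'|^2\leq C|I|\omega^2 .
\]
Here $|\eta'|\leq|f'|/2+C\omega$. Since $\int_I\langle\ell',f'\rangle=0$, we also have
\[
2\int_I\langle u',\eta'\rangle=\int_I|f'|^2-\int_I\langle Q^\perp u',f'\rangle+\int_I\langle f',Q'f\rangle+\int_I\langle\ell',Q'f\rangle .
\]
Each of the last three integrals is bounded by $C\omega\int_I|f'|$. For the last one this follows from $|I||\ell'|\leq2\rho$ and $|f|\leq\int_I|f'|$. Altogether $\frac14\int_I|f'|^2\leq C\omega\int_I|f'|+C|I|\omega^2$. So $\int_I|f'|^2\leq C|I|\omega^2$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

Suppose now that shortest paths branch on a $\CC^{1,\omega}$ submanifold. After passing to short subarcs and rescaling $\omega$, we have two unit speed shortest paths $[-a,a]\to M$ in an $\omega$-graph whose difference $u$ vanishes on $[-a,0]$, but not on any interval $[0,t]$ with $t>0$. Let $r_j=2^{-j}$, and for large $j$ let $t_j>0$ be the first time with $|u(t_j)|=r_j$. Set $\tau_j=cr_j/\omega(r_j)$, where $c$ is so small that $cC_0\leq1/4$ and $\tau_j\leq a$. We apply Lemma~\ref{lem:affine} on $I=[t_j-\tau_j,t_j]$ with $\rho=r_j$. If $t_{j+1}\in I$, then
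\[
\frac{r_j}2\leq|u(t_j)-u(t_{j+1})|\leq\frac{r_j}4+\frac{2r_j}{\tau_j}(t_j-t_{j+1}).
\]
So in any case $t_j-t_{j+1}\geq\tau_j/8$. Hence $\sum_jr_j/\omega(r_j)<\infty$, i.e. (\ref{eq:osgood}) fails.

\subsection{Branching}
Suppose that $X=\int_0^1dr/\omega$ is finite. Replacing $\omega$ by $\min\{\omega,1\}$ we can assume that $\omega\leq1$. Let $\chi$ be a smooth function with support in $(1,8)$ that equals $1$ on $[2,4]$. With $r_j=2^{-j}$ let $M$ be the graph of
\[
h(x,y)=\sum_{j\in\mathbb Z}r_j\,\omega(r_j)\,\chi(|y|/r_j)\sin(2\pi x/r_j).
\]
For $y\neq0$ and $i=0,1,2$ we have $\|D^ih\|\leq C|y|^{1-i}\omega(|y|)$. So $h$ is of class $\CC^1$, and $\nabla h$ is bounded with modulus $C\omega$. Indeed, for two points at distance $d$ use the bound on $D^2h$ if one of them has $|y|\geq2d$, and the bound on $Dh$ otherwise. The $x$-axis lies in $M$. We show that a shortest path from the point over $(0,1)$ to $(L,0,0)$ merges with the axis before its endpoint if $L$ is large.

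Let $\gamma:[0,T]\to M$ be such a path with unit speed. The \emph{excess} of a curve is its length minus the increment of $x$. For an arc of $\gamma$ it equals $\frac12\int|\gamma'-e_1|^2$. For $j\geq0$ let $t_j$ be the first time at which $\gamma$ reaches $y=r_j$. From $\gamma(t_j)$ one can descend to the axis along $dy/dx=-\omega(y)$. This increases $x$ by at most $X$ and has excess at most $C\int\omega(y)^2dx\leq Cr_j\omega(r_j)$. If $t_j+X\leq L$, one can continue along the axis to $(L,0,0)$. In this case the excess of $\gamma|_{[t_j,T]}$ is at most $Cr_j\omega(r_j)$.

For a lower bound let $\gamma(t)$ lie over $(x,y)$ with $y>0$. Then $t+y\leq T$. Choose $r=r_l$ with $2r\leq y<4r$. All summands of $h(\cdot,y)$ are $2r$-periodic, so by orthogonality the mean value of $(h(x+s,y)-h(x,y))\sin(2\pi(x+s)/r)$ over $s\in[0,2r]$ is $r\omega(r)/2$. Hence $|h(x+s,y)-h(x,y)|\geq cy\omega(y)$ for some $s\in[0,y]$. On the other hand, if $e$ is the excess of $\gamma|_{[t,t+y]}$, then $|\gamma(t+s)-\gamma(t)-se_1|\leq\sqrt{2ey}$. Since $h$ is Lipschitz, it follows that $e\geq cy\omega(y)^2$. Covering $[t_j,t_{j+1})$ by consecutive intervals of this kind that start in it, we see that the excess of $\gamma|_{[t_j,T]}$ is at least $c(t_{j+1}-t_j)\omega(r_j)^2$.

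Thus $t_j+X\leq L$ implies $t_{j+1}-t_j\leq C_1r_j/\omega(r_j)$, with $C_1$ independent of $L$. We have $t_0=0$ and $\sum_{j\geq0}r_j/\omega(r_j)\leq2X$. For $L=(2C_1+1)X$ induction gives $t_j\leq L-X$ for all $j$. So $\gamma$ reaches the axis at a point with $x<L$. From there on it follows the axis, which is a straight line in $\R^3$. Traversed backwards, $\gamma$ branches off the axis. This proves Theorem~\ref{thm:shortest}~(i).

\subsection{Directions without shortest paths}
The last example is of the type considered in \cite{HW51}. Suppose that $\omega(r)/r\to\infty$ as $r\to0$. Let $R(y)=1-\int_0^{|y|}\omega$ for small $|y|$, and consider the $\CC^{1,\omega}$ surface of revolution $(R(y)\cos\vartheta,R(y)\sin\vartheta,y)$. Assume that a unit speed shortest path $(\vartheta(t),y(t))$, $t\in[0,T]$, starts on the equator $y=0$ with velocity $\partial_\vartheta$. Varying $\vartheta$ in the energy shows that $R(y)^2\vartheta'$ is constant, and the constant is $1$. Then $1\geq R^2\vartheta'^2=R^{-2}$ forces $y\equiv0$. Now replace $y$ by $\delta\chi(t)$, where $0\leq\chi\leq1$ is a cutoff function in $(0,T)$ that equals $1$ on some interval. This changes the energy by at most $C\delta^2-c\,\delta\omega(\delta)$, which is negative for small $\delta>0$. This contradiction completes the proof of Theorem~\ref{thm:shortest}.

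\begin{thebibliography}{AKKLT04}

\bibitem[AKKLT04]{AKKLT04} M.~Anderson, A.~Katsuda, Y.~Kurylev, M.~Lassas and M.~Taylor, Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem. \emph{Invent. Math.} 158 (2004), 261--321.

\bibitem[Bo58]{Bo58} Yu.~F. Borisov, The parallel translation on a smooth surface. I. \emph{Vestnik Leningrad. Univ.} 13 (1958), no.~7, 160--171.

\bibitem[CDS12]{CDS12} S.~Conti, C.~De~Lellis and L.~Sz\'ekelyhidi, Jr., $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. In \emph{Nonlinear partial differential equations}, Abel Symp. 7, Springer, Heidelberg, 2012, 83--116.

\bibitem[DI20]{DI20} C.~De~Lellis and D.~Inauen, $C^{1,\alpha}$ isometric embeddings of polar caps. \emph{Adv. Math.} 363 (2020), 106996.

\bibitem[Fe59]{Fe59} H.~Federer, Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.

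\bibitem[Ha50]{Ha50} P.~Hartman, On the local uniqueness of geodesics. \emph{Amer. J. Math.} 72 (1950), 723--730.

\bibitem[Ha83]{Ha83} P.~Hartman, Remarks on geodesics. \emph{Proc. Amer. Math. Soc.} 89 (1983), 467--472.

\bibitem[HW51]{HW51} P.~Hartman and A.~Wintner, On the problems of geodesics in the small. \emph{Amer. J. Math.} 73 (1951), 132--148.

\bibitem[La24]{La24} C.~Lange, Regularity of the geodesic flow on submanifolds. arXiv:2401.03417 (2024).

\bibitem[Ly05]{Ly05} A.~Lytchak, Almost convex subsets. \emph{Geom. Dedicata} 115 (2005), 201--218.

\bibitem[Min15]{Min15} E.~Minguzzi, Convex neighborhoods for Lipschitz connections and sprays. \emph{Monatsh. Math.} 177 (2015), 569--625.

\bibitem[Os77]{Os77} K.~I. Oskolkov, Approximation properties of summable functions on sets of full measure. \emph{Mat. Sb.} 103 (1977), 563--589.

\bibitem[ST18]{ST18} C.~S\"amann and R.~Steinbauer, On geodesics in low regularity. \emph{J. Phys. Conf. Ser.} 968 (2018), 012010.

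\bibitem[Yo36]{Yo36} L.~C. Young, An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}
\end{document}
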